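# Crossover scaling functions to all orders in an extended subtraction scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** The extended minimal subtraction scheme describes crossovers in which the upper critical dimension changes. For dipolar magnets, biased percolation and lattice bosons it has been carried out only at one loop. We prove that an explicit version of the scheme works at every loop order, in every integer dimension from two up to the lower of the two critical dimensions. All coefficients of the flow functions and scaling functions are bounded and Hölder continuous over the whole crossover, including both end points.

We then obtain the two-loop flow functions of the three-dimensional uniaxial dipolar ferromagnet in closed form. They connect the two-loop Ising results to the two-loop logarithmic corrections of the dipolar regime.

## 1. Introduction

A second length scale can drive a critical system from one fixed point to another. The scaling theory of such crossovers goes back to Riedel and Wegner [1], and their renormalization group treatment to Nelson [2]. Amit and Goldschmidt [3] let the renormalization factors depend on the anisotropy scale $g$. Frey and collaborators [4–6] extended this idea to fixed points with different upper critical dimensions.

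We consider the three models of Ref. [4]. The wave vector $\mathbf k=(\mathbf p,q)$ has $d$ components, and $q$ is conjugate to the distinguished coordinate $z$, which may be time.

(1) The *uniaxial dipolar ferromagnet* [7], with an $n$-component field, has
$$\mathcal H=\frac12\int_{\mathbf k}\Big[r_0+k^2+4g_0^2\frac{q^2}{k^2}\Big]|\phi|^2+\frac{u_0}{4!}\int_{\mathbf x}(\phi^2)^2 .\tag{1}$$
We keep the full dipolar term $q^2/k^2$. Ref. [4] uses its form for $|q|\ll|\mathbf p|$, and our factor 4 is a convention.

(2) *Biased percolation* [8] is described by
$$\mathcal S=\int_{\mathbf x}\Big\{\tilde\phi\,[r_0-\nabla^2+2g_0\partial_z]\phi+\frac{u_0}{2}(\tilde\phi^2\phi-\tilde\phi\phi^2)\Big\},\tag{2}$$
with the rule that graphs containing a directed cycle are omitted.

(3) *Lattice bosons* near the tip of a Mott lobe [9] have
$$\mathcal S=\int_{\mathbf k}(r_0+k^2+2ig_0q)|\phi|^2+\frac{u_0}{4}\int_{\mathbf x}|\phi|^4 .\tag{3}$$

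The vertices have $N=4,3,4$ legs, respectively. The primary fixed point ($g=0$) has upper critical dimension $d_P=4,6,4$. The secondary one ($g=\infty$) has $d_S=d_P-1$.

The method requires one reparametrization to remove the singularities of both limits. Refs. [4–6] verify this at one loop, and Janssen and Stenull [10] re-examined the percolation case. O'Connor and Stephens [11] reached two loops for layered systems, but treated the dipolar crossover at one loop and left the next order open. Two-loop dipolar results are known at $g=0$ [12] and at $g=\infty$ [13].

Ordinary renormalization theory does not settle the higher orders, because its estimates are not uniform in $g$. The closest rigorous work we know is that of Kopper, Müller and Reisz [14]. They show that counterterms can be chosen independent of temperature, which does not give uniformity through a crossover.

Section 2 proves the required uniformity at all orders. Section 3 applies it to the three models and gives the two-loop dipolar crossover. Section 4 summarizes the results and their limits.

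## 2. The extended subtraction scheme at all orders

We introduce an auxiliary mass by replacing $k^2$ with $k^2+m^2$ in the harmonic terms. The propagator of models (2) and (3), and that of model (1), become
$$C=\frac1{r+m^2+k^2+2igq},\qquad C=\Big[r+m^2+k^2+\frac{4g^2q^2}{k^2+m^2}\Big]^{-1}.\tag{4}$$
The physical theory has $m=0$ and $r>0$. The normalization point is $\mathbf k=0$, $r=0$, $m=\mu$. There we require the loop contributions to
$$\Gamma^{(2)},\quad \partial_r\Gamma^{(2)},\quad \partial_{m^2}\Gamma^{(2)},\quad \partial_{p^2}\Gamma^{(2)},\quad \partial_q\Gamma^{(2)},\quad \Gamma^{(N)}$$
to vanish. The counterterms amount to a rescaling $\phi_0=Z^{1/2}\phi$ and a reparametrization of $r_0,g_0,u_0$. In particular, $p^2$ and $q^2$ receive the same counterterm.

Define
$$\bar g=\frac{g}{\mu+g},\qquad v=u^{2/(N-2)}\mu^{d-d_P}(1-\bar g).\tag{5}$$
We measure $\mathbf p$ in units of $\mu$, $q$ in units of $\mu(1-\bar g)$, and $r,m^2$ in units of $\mu^2$. Each loop integration then supplies a factor $1-\bar g$, and the vertex function with $E$ legs reads
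$$\Gamma^{(E)}=u^{\frac{E-2}{N-2}}\mu^{D}\sum_{L\ge0}v^L\,\hat\Gamma_{E,L}(\mathbf k;r,\bar g),\qquad D=d_P-\tfrac12E(d_P-2).\tag{6}$$
In these units the Feynman rules make sense on the closed interval $0\le\bar g\le1$. At its ends they are the rules of the primary and secondary theories. Our main result is the following.

*Let $2\le d\le d_S$ be an integer, $0<\alpha<1$ and $0<r_1<r_2$. For every $E\ge2$ and $L\ge1$, the coefficient $\hat\Gamma_{E,L}$ of the physical theory has a limit when the ultraviolet cutoff is removed. There is a polynomial $P$ such that*
$$|\hat\Gamma_{E,L}(\bar g)|\le P(|\mathbf k|),\qquad |\hat\Gamma_{E,L}(\bar g)-\hat\Gamma_{E,L}(\bar g')|\le P(|\mathbf k|)\,|\bar g-\bar g'|^\alpha\tag{7}$$
*for all $\bar g,\bar g'\in[0,1]$ and $r\in[r_1,r_2]$. The same holds for all $r$-derivatives, and for every coefficient of the flow functions in Eq. (18).*

The proof uses the flow equation method [15] in its one-particle irreducible (1PI) form, with masses expanded like momenta as in Ref. [16]. Weighted power counting is known for a fixed anisotropic scaling [17]. Here the weight of $q$ changes from 1 to 2 along the flow, and the estimates must not depend on where this happens.

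### 2.1 Scales and propagators

Put
$$\kappa=p^2+(1-\bar g)^2q^2,\quad f=\kappa+2i\bar gq,\quad H=|f+1|^{1/2}\ge1,\quad \lambda(\Lambda)=\frac{\Lambda^2}{(1-\bar g)\Lambda+\bar g}.\tag{8}$$
The function $\lambda$ is the longitudinal scale belonging to the transverse scale $\Lambda\ge1$. Indeed $|\mathbf p|\le H$, $(1-\bar g)|q|\le H$ and $2\bar g|q|\le H^2$, so that $|q|\le\frac32\lambda(H)$.

For $\Lambda'=t\Lambda\ge\Lambda$, write $\lambda'=\lambda(\Lambda')=t_\parallel\lambda$. Directly from (8),
$$\lambda\le\Lambda^2,\qquad(1-\bar g)\lambda\le\Lambda,\qquad(1-\bar g)^{1-\alpha}\lambda\le\Lambda^{1+\alpha},\qquad t\le t_\parallel\le t^2 .\tag{9}$$
The third inequality is a geometric mean of the first two.

Let $s=(r,m^2-1)$ range over $[0,r_2]\times[-1,1]$, so that the normalization point is $\mathbf k=s=0$. Let $\delta=(1-\bar g)^{1-\alpha}\partial_{\bar g}$, always taken at fixed $\mathbf p,q,s$.

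We write $F=O_\Lambda(B)$ if two conditions hold:

- $F$ and each of its derivatives with respect to $\mathbf p/\Lambda$, $q/\lambda$, $s/\Lambda^2$ is bounded by $B$ times a polynomial in $\ln\Lambda$, $|\mathbf p|/\Lambda$, $|q|/\lambda$.
- $\delta F$ obeys the same bounds with $B$ replaced by $B\Lambda^\alpha$.

The polynomials must not depend on $\bar g$, $\Lambda$ or the ultraviolet cutoff. Such bounds multiply. By (9), each of $\kappa$, $q$, $\bar gq$ and $s$ is $O_\Lambda(\Lambda^2)$.

The propagators (4) are not smooth at $m=0$, $\mathbf k=0$, and we set this region aside until the end of section 2.2. Choose a smooth $\Theta(x)$ equal to 0 for $x\le\frac12$ and to 1 for $x\ge1$. Choose a smooth $\psi(m^2)$ equal to 1 for $m^2\le\frac14$ and to 0 for $m^2\ge\frac12$. Define
$$\tilde C=C-R,\qquad R=\psi(m^2)\,[1-\Theta(H/4)]\,\big(C-C|_{m^2=1}\big).\tag{10}$$
Near $s=0$ we have $\tilde C=C$. Wherever the original $C$ still contributes to $\tilde C$, either $m^2>\frac14$ or $H>2$, and hence $|f+m^2|\ge H^2/4$.

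Both propagators are ratios of polynomials in $\kappa,\bar gq,r,m^2$. Their denominators are $f+m^2+r$ and $|f+m^2|^2+r(\kappa+m^2)$, which in this region are bounded below in modulus by multiples of $H^2$ and $H^4$. Applying the quotient rule at the scale $H(\mathbf k)$ gives $\tilde C=O_H(H^{-2})$, with constants in place of the polynomials. In the same way the cutoff factors below are $O_H(1)$.

For $1\le\Lambda\le\Lambda_0$ set $C^\Lambda=[\Theta(H/\Lambda)-\Theta(H/\Lambda_0)]\tilde C$. Since $H\ge\Lambda/2$ on its support,
$$C^\Lambda=O_\Lambda(\Lambda^{-2}),\qquad \Lambda\partial_\Lambda C^\Lambda=O_\Lambda(\Lambda^{-2}).\tag{11}$$
The second function vanishes for $H>\Lambda$. Its support therefore has volume at most a constant times $\Lambda^{d-1}\lambda$. At $\Lambda=1$ the infrared cutoff is absent.

### 2.2 Bounds on renormalized graphs

For a 1PI graph $G$ with $E\ge2$ legs, let $T$ be the projection
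$$TF=\begin{cases}F(0)+s\cdot\partial_sF(0)+q\,\partial_qF(0)+\kappa\,\partial_{p^2}F(0),&D=2,\\ F(0),&D=0,\\ 0,&D<0,\end{cases}\tag{12}$$
where $0$ stands for $\mathbf k=s=0$.

The renormalized amplitude $A_G^\Lambda$ is a sum over all families of vertex-disjoint 1PI subgraphs $\gamma\subseteq G$ with $D(\gamma)\ge0$. Each $\gamma$ in the family is replaced by a counterterm $c_\gamma=Tc_\gamma$, and all remaining lines carry $C^\Lambda$. The $c_\gamma$ are independent of $\Lambda$ and are fixed recursively by $TA^{\Lambda=1}_\gamma=0$. Summing over graphs reproduces the counterterms and normalization conditions stated above, by the usual combinatorics of the $R$-operation [18].

Differentiation with respect to $\Lambda$ selects a line $e$. Cutting $e$ leaves a chain of $j\ge1$ blocks $B_i$ joined by $j-1$ single lines. Each block is a bare vertex or a 1PI graph with fewer lines than $G$, and it has at least two legs. Every contracted subgraph lies inside one block, so the sum over families factorizes:
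$$F_G^\Lambda\equiv\Lambda\partial_\Lambda A_G^\Lambda=\sum_e\int_{\mathbf l}\Lambda\partial_\Lambda C^\Lambda(\mathbf l)\prod_{i=1}^jA^\Lambda_{B_i}\prod_{i=1}^{j-1}C^\Lambda(\mathbf l+\mathbf K_i).\tag{13}$$
Here the $\mathbf K_i$ are sums of external momenta. The boundary conditions $A_G^{\Lambda_0}=c_G$ and $TA_G^1=0$ give
$$A_G^\Lambda=\int_1^\Lambda\frac{d\Lambda'}{\Lambda'}\,TF_G^{\Lambda'}-\int_\Lambda^{\Lambda_0}\frac{d\Lambda'}{\Lambda'}\,(1-T)F_G^{\Lambda'}.\tag{14}$$

We now prove, by induction on the number of lines, that
$$A_G^\Lambda=O_\Lambda(\Lambda^{D}).\tag{15}$$
A bare vertex has $D=0$ and satisfies (15).

The blocks in (13) have $E+2j$ legs in total, so $\sum_iD(B_i)=D-d_P+2j$. The $j$ propagators contribute $\Lambda^{-2j}$, and the integration contributes $\Lambda^{d-1}\lambda$. Because $d\le d_P-1$,
$$F_G^\Lambda=O_\Lambda(\Lambda^{D-2}\lambda).\tag{16}$$
We must keep the factor $\lambda$ here. Replacing it by $\Lambda^2$ would lose the convergence of the unsubtracted $q^2$ term in the isotropic regime.

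*First integral in (14).* Here $\Lambda'\le\Lambda$. For $D=2$, Eqs. (9) and (16) bound $F(0)$ by $\Lambda^2$, and $\partial_sF(0)$, $\partial_qF(0)$, $\partial_{p^2}F(0)$ by 1, up to logarithms. For $D=0$ they bound $F(0)$ by 1. Thus $TF=O_\Lambda(\Lambda^D)$, and the integration adds one logarithm.

*Second integral in (14).* Here $\Lambda'=t\Lambda\ge\Lambda$. Take first $D=2$, where $F=O_{\Lambda'}(\lambda')$. Since $F$ is invariant under $O(d-1)$ acting on $\mathbf p$, Taylor's formula writes $(1-T)F$ as a sum of monomials of the types
$$p^3,\quad pq,\quad q^2,\quad ps,\quad qs,\quad s^2$$
in the variables scaled with $\Lambda'$, each multiplied by a function that is $O_{\Lambda'}(\lambda')$. This includes the term $(1-\bar g)^2q^2\partial_{p^2}F(0)$ arising from $\kappa$, by the second and third inequalities in (9).

Passing to variables scaled with $\Lambda$ multiplies these monomials by
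$$t^{-3},\quad (tt_\parallel)^{-1},\quad t_\parallel^{-2},\quad t^{-3},\quad (t^2t_\parallel)^{-1},\quad t^{-4}.$$
By (9), each factor is at most $(tt_\parallel)^{-1}$. Derivatives acting on the coefficient functions only add factors $\le1$. The anisotropy now cancels:
$$\frac{\lambda'}{t\,t_\parallel}=\frac\lambda t\le\frac{\Lambda^2}{t}.$$

For $D=0$ the remainder contains one factor $p$, $q$ or $s$, which gains at least $1/t$. For $D<0$ we use $\Lambda'^D\le\Lambda^D/t$. In all cases $\delta$ costs at most an extra $t^\alpha$. Therefore
$$(1-T)F_G^{\Lambda'}=O_\Lambda\big(\Lambda^D\,t^{\alpha-1}P(\ln t)\big).\tag{17}$$
This is integrable against $dt/t$ on $[1,\infty)$, which proves (15).

The majorants are independent of $\Lambda_0$. The same induction, with dominated convergence in (13) and (14), shows that $A_G^\Lambda$ and its derivatives in $\mathbf k$ and $s$ converge as $\Lambda_0\to\infty$. At $\Lambda=1$, Eq. (15) bounds $\partial_{\bar g}A_G$ by $(1-\bar g)^{\alpha-1}P(|\mathbf k|)$. Integrating over $\bar g$ gives the Hölder estimate, which survives the limit.

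*The physical propagator.* It remains to restore $R$ at $m=0$. This function is supported in $H\le4$, a set that is bounded uniformly in $\bar g$. For $r\ge r_1$, both $R$ and $\partial_{\bar g}R$ are bounded, together with their $r$-derivatives.

This is immediate for models (2) and (3). For model (1), write $C=(r+\kappa+X)^{-1}$ with $X=4\bar g^2q^2/\kappa$. If $\bar g\le\frac12$, then $q^2/\kappa\le4$ and $\partial_{\bar g}X$ is bounded. If $\bar g\ge\frac12$, then
$$\partial_{\bar g}X=\frac{2X}{\bar g}+\frac{(1-\bar g)X^2}{2\bar g^2},$$
so $C^2\partial_{\bar g}X$ is bounded.

Now insert $C=\tilde C+R$ in every uncontracted line of $G$, and fix the set of lines carrying $R$. The remaining graph consists of 1PI blocks joined by $\tilde C$ lines, and the sum over counterterms again factorizes into amplitudes $A_B^1$. All remaining loop momenta can be chosen on $R$ lines, so they run over bounded sets. The bounds just proved then give (7).

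### 2.3 Flow equations

At fixed $g<\infty$ the models are superrenormalizable in the ordinary sense. We use the standard consequence [18] that their continuum limit does not depend on the shape of the cutoff, and that different normalization conditions are related by a reparametrization. The bare functions $\Gamma_0^{(E)}=Z^{-E/2}\Gamma^{(E)}$ are then independent of $\mu$.

Let $\zeta_g$, $\zeta_u$ and $\eta$ be the logarithmic derivatives of $g/\mu$, $u^{2/(N-2)}$ and $Z$ with respect to $\mu$ at fixed bare parameters. Then
$$\mu\frac{d\bar g}{d\mu}=(1-\bar g)\,\bar g\zeta_g,\qquad\mu\frac{dv}{d\mu}=v\,[d-d_P+\zeta_u-\bar g\zeta_g],\qquad\mu\frac{dr}{d\mu}=\zeta_rr+\zeta_0 .\tag{18}$$
The additive term $\zeta_0$ appears because we do not expand the critical temperature in $v$.

To pass from $\mu$ to $\ell\mu$, set $m^2=\ell^2$ and solve $\Gamma^{(2)}=\ell^2\partial_{p^2}\Gamma^{(2)}$ at $\mathbf k=0$ for $r$. Then rescale the field so that $\partial_{p^2}\Gamma^{(2)}=1$. The new parameters are read off from $\Gamma^{(N)}$, $\partial_q\Gamma^{(2)}$, $\partial_r\Gamma^{(2)}$ and $\partial_{m^2}\Gamma^{(2)}$. In model (1) the nonlocal term has no counterterm, so $g^2=Zg_0^2$.

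At tree level $\partial_r\Gamma^{(2)}=\partial_{p^2}\Gamma^{(2)}=1$, so all these operations are defined on power series in $v$. After differentiating at $\ell=1$, each coefficient of $\bar g\zeta_g,\zeta_u,\zeta_r,\zeta_0$ and $\eta$ is a polynomial in $\bar g$ and in finitely many derivatives of the $A_G^1$ at $\mathbf k=s=0$. By (15) it is bounded and Hölder continuous on $[0,1]$. This completes the proof.

### 2.4 Fixed points and scaling functions

Along a solution of (18), with wave vectors again in physical units,
$$\Gamma_0^{(E)}=Z^{-E/2}u^{\frac{E-2}{N-2}}\mu^D\sum_Lv^L\,\hat\Gamma_{E,L}\Big(\frac{\mathbf p}{\mu},\frac{q}{\mu(1-\bar g)};r,\bar g\Big).\tag{19}$$
Choose $\mu$ so that $r(\mu)$ is of order one. By (7), no coefficient in the sum then becomes singular anywhere in the crossover. All powers and logarithms of $g/\mu$ that grow in the critical limit are generated by the flow. This is the separation into singular and regular parts proposed in Ref. [4], now valid at each order.

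Since $\bar g\zeta_g=-\bar g+O(v)$, the linear coefficient in the flow of $v$ changes from $d-d_P$ to $d-d_S$. Every coefficient differs from its value in the secondary theory by $O((\mu/g)^\alpha)$. At $d=d_S$ the crossover terms are therefore smaller than any of the logarithmic corrections of the secondary theory.

## 3. Models with a change of critical dimension

### 3.1 Uniaxial dipolar ferromagnet

We take $d=3$ and return to physical units. At the normalization point the dipolar propagator is the real part of a propagator with drift:
$$C(\mathbf k)=\operatorname{Re}\frac1{k^2+\mu^2+2igq},\qquad C(\mathbf x)=\cosh(gz)\,\frac{e^{-M\rho}}{4\pi\rho},\tag{20}$$
where $\rho=|\mathbf x|$ and $M^2=\mu^2+g^2$. The same factorization is familiar for the Hartmann operator in magnetohydrodynamics. Here it makes the two-loop integrals tractable.

Write $g=\mu\sinh\theta$ and $y=g/M=\tanh\theta$. The required integrals are
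$$I_1=\int_{\mathbf x}C^2,\qquad I_2=\int_{\mathbf x}C^2\,(C*C),\qquad I_3=\frac14\int_{\mathbf x}x_\perp^2C^3 .$$
Integrating first over $\rho$ gives the basic formula
$$\int_{\mathbf x}\frac{e^{-A\rho}\cosh Bz}{(4\pi\rho)^2}=\frac1{8\pi B}\ln\frac{A+B}{A-B}.\tag{21}$$
For $I_3$ we use $4\cosh^3x=3\cosh x+\cosh3x$ and
$$\int_{-1}^1\frac{(1-\xi^2)\,d\xi}{(1-y\xi)^{2}}=\frac{4(\operatorname{artanh}y-y)}{y^3}.$$
The results are
$$I_1=\frac{y+\theta}{16\pi g},\qquad I_3=\frac{2}{9(16\pi g)^2}\,\frac{81\operatorname{artanh}(y/3)+\theta-28y}{y}.\tag{22}$$

In $C(\mathbf k)^2$, the cross term between the drifts $+g$ and $-g$ is combined with one Feynman parameter. This gives
$$C*C=\frac12W_g+\frac1{2g}\int_0^gW_h\,dh,\qquad W_h=\cosh(hz)\frac{e^{-\rho\sqrt{\mu^2+h^2}}}{8\pi\sqrt{\mu^2+h^2}}.\tag{23}$$
Put $h=\mu\sinh\sigma$, expand $\cosh^2(gz)\cosh(hz)$ and apply (21). We find
$$I_2=\frac{3y\operatorname{artanh}(y/3)+y\theta/3+Y(\theta)}{(16\pi g)^2},\tag{24}$$
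$$Y=\frac{\sinh\theta}{2}\int_{-\theta}^{\theta}d\sigma\left[\frac1{\sinh\sigma}\ln\frac{2\cosh\theta+e^{\sigma}}{2\cosh\theta+e^{-\sigma}}+\frac1{2\sinh\theta+\sinh\sigma}\ln\frac{2e^\theta+e^\sigma}{2e^{-\theta}+e^{-\sigma}}\right].\tag{25}$$
In the variable $e^\sigma$ each term is a rational function times the logarithm of a rational function, so $Y$ is a combination of dilogarithms and logarithms.

Let $a=(n+8)/6$, $c=(n+2)/6$ and $K=I_2-I_1^2/2$. With the tadpoles absorbed in $r_0$, the usual $O(n)$ weights give at the normalization point
$$\begin{aligned}Z^{-1}&=1+\tfrac c3I_3u_0^2+\dots,\\ u^{-1}&=u_0^{-1}+aI_1-\Big[\tfrac{5n+22}9K-\tfrac{2c}3I_3\Big]u_0+\dots,\\ \ln\frac{\partial\Gamma_0^{(2)}}{\partial r_0}&=-cI_1u_0+c\Big[K+\tfrac a2I_1^2\Big]u_0^2+\dots\end{aligned}\tag{26}$$

We use the coupling $w=u/(16\pi M)$, which differs from $v$ by a smooth positive function of $\bar g$. Let $\zeta=\zeta_r+2-\eta$ be the $\ln\mu$ derivative of the last line of (26). The relation $g^2=Zg_0^2$ gives $\mu\,d\ln M/d\mu=1-y^2+y^2\eta/2$. Differentiating (26) then yields the **two-loop flow functions**
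$$\begin{aligned}\mu\frac{dw}{d\mu}&=-(1-y^2)w+a\,b_1w^2-\Big[\frac{5n+22}9\,b_2-\frac c6(4-y^2)\,b_3\Big]w^3,\\ \mu\frac{dy}{d\mu}&=-y(1-y^2)\Big(1-\frac\eta2\Big),\\ \zeta&=c\,b_1w-c\,b_2w^2,\qquad\eta=\frac c3\,b_3w^2 .\end{aligned}\tag{27}$$
Here $b_1,b_2,b_3$ are $-\mu\partial_\mu$ of $I_1,K,I_3$ at fixed $g$, made dimensionless with powers of $16\pi M$. Since $-\mu\partial_\mu=y\partial_\theta$,
$$\begin{aligned}b_1&=2-y^2,\\ b_2&=\frac1y\frac{d}{d\theta}\Big[3y\operatorname{artanh}\frac y3+\frac{y\theta}3+Y(\theta)-\frac{(y+\theta)^2}2\Big],\\ b_3&=\frac2{9y^2}\Big\{1+(1-y^2)\Big[\frac{243}{9-y^2}-\frac{81\operatorname{artanh}(y/3)+\theta}{y}\Big]\Big\}.\end{aligned}\tag{28}$$

*Ising limit.* For $y\to0$ we have $Y\simeq\frac43\theta^2$, and $(b_1,b_2,b_3)\to(2,\frac43,\frac{16}{27})$. In terms of $\bar w=2aw$,
$$\mu\frac{d\bar w}{d\mu}=-\bar w+\bar w^2-\frac{4(41n+190)}{27(n+8)^2}\bar w^3,\qquad\eta=\frac{8(n+2)}{27(n+8)^2}\bar w^2 .$$
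These are the known fixed-dimension results [12].

*Dipolar limit.* For $\theta\to\infty$ put $x=e^{|\sigma|-\theta}$. Up to contributions with bounded integral, the two terms of (25), including the factor $\sinh\theta$, are $1$ and $(\theta+\sigma+\ln2)/(2+x\operatorname{sgn}\sigma)$. Hence
$$Y=\theta+\frac{\theta(\theta+\ln2)}2+\theta\int_0^1\frac{dx}x\Big[\frac1{2+x}-\frac12\Big]+O(1)=\frac{\theta^2}2+\theta\Big(1+\frac12\ln\frac43\Big)+O(1).$$
The $\theta^2$ terms in $b_2$ cancel. Section 2.3 guarantees that $b_2$ has a limit, which must be the slope of the bracket in (28). Thus
$$(b_1,b_2,b_3)\to\Big(1,\ \frac13+\frac12\ln\frac43,\ \frac29\Big).\tag{29}$$

For $n=1$ this gives $\mu\,dw/d\mu=\frac32w^2-(\frac{17}{18}+\frac32\ln\frac43)w^3$. With $\tau=r_0-r_{0c}$ one has asymptotically $\chi\tau\propto w^{-1/3}$ and $\chi^{-1}\propto\mu^2$, so that
$$\chi\propto\tau^{-1}|\ln\tau|^{1/3}\Big[1-\frac{41+108\ln(4/3)}{243}\,\frac{\ln|\ln\tau|}{|\ln\tau|}+\dots\Big].\tag{30}$$
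This is the correction of Brézin and Zinn-Justin [13]. Both two-loop limits thus follow from the single set of functions (27).

*Susceptibility.* Choose $\mu$ such that the renormalized $\Gamma^{(2)}$ of the physical theory equals $\mu^2$ at $q=0$, $\mathbf p\to0$. Then $\chi^{-1}=\mu^2/Z$. Let $\Phi$ be the renormalized $\partial_r\Gamma^{(2)}$ at this point. By (7), its coefficients are regular for $0\le y\le1$.

The last line of (26) also holds for the physical theory, with integrals $I_1^{\rm ph}$ and $K^{\rm ph}$ taken at $m=0$, $r=\mu^2$. Radial integration in momentum space gives $I_1^{\rm ph}=\operatorname{arsinh}(2g/\mu)/(16\pi g)$. Subtracting the two expansions and using $u_0=u+aI_1u^2$, we obtain
$$\ln\Phi=-c\,w\Delta+c\,w^2\Big[\frac a2\Delta^2+(16\pi M)^2(K^{\rm ph}-K)\Big],\qquad\Delta=\frac{\operatorname{arsinh}(2\sinh\theta)-\theta-y}{y}.\tag{31}$$
The function $\Delta$ runs from $0$ at $y=0$ to $\ln2-1$ at $y=1$. We leave $K^{\rm ph}$ as a convergent two-loop integral. It is needed for the $w^2$ term of $\Phi$, but not for the flow functions.

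Finally, $\partial\chi^{-1}/\partial r_0$ equals $\Phi$ times the value of $\partial\Gamma_0^{(2)}/\partial r_0$ at the normalization point. Integrating this relation from the critical point gives the effective exponent $\gamma_{\rm eff}=d\ln\chi^{-1}/d\ln\tau$:
$$\gamma_{\rm eff}(\mu)=\int_0^\mu\frac{d\mu'}{\mu'}\,[2-\eta(\mu')]\,\frac{\Phi(\mu)}{\Phi(\mu')}\exp\Big\{-\int_{\mu'}^\mu\frac{d\mu''}{\mu''}\,[2-\eta-\zeta]\Big\}.\tag{32}$$

### 3.2 From isotropic to directed percolation

For model (2) we must check that the rule excluding directed cycles is compatible with section 2.2. Subgraphs of an acyclic graph are acyclic, so the induction stays within the admitted class.

Consider next an acyclic subgraph $\gamma$ with two or three legs. Every vertex has an incoming and an outgoing leg. Following lines forward therefore ends at an outgoing leg of $\gamma$, and following them backward ends at an incoming one. Since $\gamma$ has either a single incoming leg or a single outgoing leg, each incoming leg is connected to each outgoing leg.

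It follows that $G$ is acyclic exactly when $\gamma$ and $G/\gamma$ are. The counterterms thus obey the same rule as the bare vertices. Reversing all lines shows that the two cubic counterterms agree.

Hence (7) holds for $d=2,3,4,5$, and the one-loop description of Ref. [6] has a regular continuation to all orders. No independent renormalization of the coefficient of $\partial_z^2$ is needed in these dimensions.

### 3.3 Lattice bosons

For model (3) the result covers one and two space dimensions. At $\bar g=1$ the propagator is retarded. The self-energy is then trivial and only ladder graphs renormalize $u$ [9,19], so the flow functions are exact at one loop.

Eq. (7) now shows that every higher-loop coefficient of $\eta$, $\zeta_r$ and the flow of $v$ vanishes at least as fast as $(\mu/g)^\alpha$. This justifies, order by order in the anisotropic limit, the ladder resummation that Ref. [4] added to its one-loop calculation.

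## 4. Summary and outlook

We have proved that a single subtraction scheme renormalizes the three models uniformly across the change of upper critical dimension, at every loop order. The proof rests on the running longitudinal scale $\lambda(\Lambda)$, whose variation cancels between the loop volume and the Taylor remainder. For the uniaxial dipolar ferromagnet, the drift representation (20) gives the two-loop flow functions (27) and (28) over the entire crossover.

The statements concern individual coefficients of perturbation theory, in integer dimensions $2\le d\le d_S$. We have not proved convergence or Borel summability. In the dipolar model with $u_0\ll g_0$, the coupling $w$ is small along the whole trajectory. On the trajectory leaving the Ising fixed point it is not small, and (27) needs the same resummation as the series at $g=0$.

That resummation and the numerical evaluation of $K^{\rm ph}$ remain to be done. Together with (32), they would allow a two-loop comparison with the LiTbF$_4$ data analyzed in Refs. [4,5].
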